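\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ct}{\mathcal{C}_{\theta}}
\newcommand{\p}{\partial}

\begin{document}

\title[A short solution of the capillary $L_p$-Minkowski problem]{A short solution of the capillary $L_p$-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mei, Wang and Weng on the capillary $L_p$-Minkowski problem for $p>1$ and acute contact angles. The equation is moved to the Euclidean unit ball, where the ratio of the maximum to the minimum of a solution is bounded by integrating over its gradient image. One a priori estimate then serves all three ranges of $p$, and one fixed point argument deduces the cases $p\leq n+1$ from the case $p=n+2$. The proof needs no logarithmic gradient estimate, no boundary barrier, and neither the isoperimetric nor the Alexandrov--Fenchel inequality.
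\end{abstract}

\maketitle

\section{Introduction}

The $L_p$-Minkowski problem of Lutwak \cite{Lut} asks which measures on $\mathbb{S}^n$ are $L_p$-surface area measures of convex bodies. For $p=1$ it is the Minkowski problem, whose smooth theory can be found in Cheng--Yau \cite{CY}. For $p>1$ we refer to Lutwak--Oliker \cite{LO}, Guan--Lin \cite{GL}, Chou--Wang \cite{CW} and Hug--Lutwak--Yang--Zhang \cite{HLYZ}. Mei--Wang--Weng posed the corresponding question for convex hypersurfaces that meet a hyperplane at a constant angle, and answered it for acute angles when $p=1$ \cite{MWW1} and when $p>1$ \cite{MWW}. The purpose of this paper is to give a simpler proof of the latter result.

\subsection{Setup and the problem}
Fix $n\geq1$ and $\theta\in(0,\frac\pi2)$. Put $e\coloneqq(0,\dots,0,-1)\in\RR^{n+1}$ and
\[
\Ct\coloneqq\{\xi\in\RR^{n+1}:\ |\xi-\cos\theta\,e|=1,\ \xi_{n+1}\geq0\}.
\]
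We write $\sigma$ and $\nabla$ for the round metric of this cap and its connection, and $\mu$ for the outer unit conormal of $\p\Ct$. A strictly convex hypersurface in the upper half-space with contact angle $\theta$ is described by its support function $h$ on $\Ct$, see \cite[Section 2]{MWWX}. Prescribing its capillary $L_p$-surface area measure amounts to solving
\begin{equation}\label{eq-h}
\left\{\begin{aligned}
\det(\nabla^2h+h\sigma)&=fh^{p-1}&&\text{in }\Ct,\\
\nabla_\mu h&=\cot\theta\,h&&\text{on }\p\Ct.
\end{aligned}\right.
\end{equation}
As in \cite{MWW}, solutions are understood to satisfy $h>0$ and $\nabla^2h+h\sigma>0$. We shall see that the first condition implies the second. A function on $\Ct$ is \emph{capillary even} if it is invariant under $(\xi',\xi_{n+1})\mapsto(-\xi',\xi_{n+1})$.

\subsection{Main result}
The following is \cite[Theorem 1.1]{MWW}.

\begin{thm}\label{thm-main}
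Let $\theta\in(0,\frac\pi2)$, $p>1$ and $0<f\in C^\infty(\Ct)$.
\begin{enumerate}
\item For $p>n+1$, Eq.~\eqref{eq-h} has exactly one smooth solution $h$, and $\|h\|_{C^2(\Ct)}$ is bounded in terms of $n$, $\theta$, $p$, $\min f$ and $\|f\|_{C^2(\Ct)}$.
\item For $p=n+1$, there is exactly one $\gamma>0$ for which Eq.~\eqref{eq-h}, with $\gamma f$ in place of $f$, has a smooth solution. This solution is unique up to a positive factor.
\item For $1<p<n+1$ and capillary even $f$, Eq.~\eqref{eq-h} has a smooth capillary even solution.
\end{enumerate}
\end{thm}

In \cite{MWW} the dependence of the bound on the fixed angle $\theta$ is left implicit. It cannot be removed, by the lower bound in \cite[Lemma 3.2]{MWW}.

The original proof treats the three ranges by different means. Part (2) rests on a long maximum principle computation for $|\nabla\log h|$, followed by a limit $p\downarrow n+1$. The $C^0$ estimate in part (3) uses the capillary isoperimetric inequality. The $C^2$ estimate uses barriers in the manner of Lions--Trudinger--Urbas \cite{LTU}, and the linearized operator is inverted by means of the capillary Alexandrov--Fenchel inequality of \cite{MWWX}.

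Several parts have since been reproved. Hu--Ivaki--Scheuer \cite{HIS} found a $C^2$ estimate without barriers. Hu--Hu--Ivaki \cite{HHI} obtained existence in (1) and (3) from curvature flows. Ding--Li--Liu \cite{DLL} gave another flow proof of (3), along with weak solutions for non-even data. The work of Hu--Hu--Yang \cite{HHY} on the $L_p$ dual problem contains, for $n\geq2$, parts (1), (3) and the even case of (2); it uses a weighted gradient estimate, a capillary John ellipsoid theorem and degree theory. See also Gao \cite{Gao} for (1). The treatments of (2) without symmetry that we know of use a logarithmic gradient estimate, see \cite{MWW} and Li--Liu \cite{LL}.

\subsection{Outline of the proof}
Central projection turns Eq.~\eqref{eq-h} into a Monge--Amp\`ere equation on the unit ball with the boundary condition $x\cdot Du=u$. We allow an unknown factor $\gamma$ in the equation and normalize $\max u=1$. There are then three steps.

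The first step, which is the main simplification, is a lower bound for $m=\min u$. The image $\Omega$ of $Du$ is a convex subset of the unit ball containing the origin, and
\[
\int u^{-n}\det D^2u\geq \frac{n}{3^{n}}|\Omega|\log\frac1m,
\qquad
\int u\det D^2u\leq(n+1)\,u(0)\,|\Omega|.
\]
When the equation is inserted, $\gamma$ cancels. The first inequality then bounds $m$ from below if $p\geq n+1$, and the second does so if $u$ is even. This replaces the gradient estimates and geometric inequalities listed above.

The second step bounds $\Delta u$ by the maximum principle. The third step solves the equation for $p>n+1$, where the linearization has the favourable sign. Schaefer's theorem, applied to the solution operator for $p=n+2$, then gives (2) and (3) together. No approximation is needed, and no linearized operator has to be studied for $p\leq n+1$. Apart from Schaefer's theorem, we quote only the standard theory of uniformly elliptic equations.

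We indicate what is borrowed. The second step is the argument of Hu--Ivaki--Scheuer \cite[Lemma 4.9]{HIS}, see also \cite[Section 3]{HI}; we only shorten it, by using flat coordinates and reading the boundary inequality as a pinching of eigenvalues. Central projection is classical, and is recorded for caps in \cite[Section 2]{HHY}. The condition $x\cdot Du=u$ also occurs in the free boundary problems of Collins--Tong--Yau \cite{CTY} and Collins--Firester \cite{CF}. Integrating a weight like $|z|^{-n}$ over a gradient image goes back to Alexandrov and Bakelman \cite[Section 9.1]{GT}, and the same divergent integral keeps the origin away from the boundary in the closed problem with $p\geq n+1$, cf.\ \cite{CW,HLYZ}. The second inequality above compares a body with a cylinder, as does \cite[Lemma 3.4]{DLL}. Our fixed point map is a relative of the curvature image operators of Hu--Ivaki \cite{HI}, which are built on the case $p=1$. Uniqueness is proved by the usual touching argument.

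\subsection*{Organization of the paper}
Section \ref{sec2} contains the change of variables and the description of $\Omega$. The estimates are proved in Section \ref{sec3}, and Theorem \ref{thm-main} in Section \ref{sec4}.

\section{The equation on the unit ball}\label{sec2}

Let $B$ be the closed unit ball of $\RR^n$. Subscripts on functions denote partial derivatives, and $(u^{ij})$ is the inverse of $D^2u$. An index that appears both up and down is summed. For constants $q,\gamma>0$ and a positive function $g$ on $B$, consider
\begin{equation}\label{eq-u}
\left\{\begin{aligned}
\det D^2u&=\gamma\,g\,u^{q}&&\text{in }B,\\
x\cdot Du&=u&&\text{on }\p B.
\end{aligned}\right.
\end{equation}
Define a diffeomorphism $\xi:B\to\Ct$ by
\[
\rho(x)\coloneqq\sqrt{1+|x|^2\tan^2\theta},\qquad
\nu(x)\coloneqq\frac{(x\tan\theta,1)}{\rho(x)},\qquad
\xi(x)\coloneqq\nu(x)+\cos\theta\,e.
\]

\begin{lem}\label{lem-flat}
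For $0<h\in C^2(\Ct)$, set
\[
u\coloneqq\rho\,(h\circ\xi),\qquad q\coloneqq p-1,\qquad g\coloneqq(\tan\theta)^{2n}\rho^{-(n+p+1)}(f\circ\xi).
\]
Then $h$ satisfies Eq.~\eqref{eq-h} with $\gamma f$ in place of $f$ if and only if $u$ satisfies Eq.~\eqref{eq-u}. Moreover, $\nabla^2h+h\sigma>0$ if and only if $D^2u>0$, and capillary even functions correspond to even functions on $B$.
\end{lem}

\begin{proof}
Regard $h$ as a function of $\nu\in\mathbb{S}^n$ and let $H$ be its $1$-homogeneous extension, so that $u(x)=H(x\tan\theta,1)$. At the point $\rho\nu$, the Hessian of $H$ annihilates $\nu$ and equals $\rho^{-1}(\nabla^2h+h\sigma)$ on $\nu^\perp$. The orthogonal projection of $\RR^n\times\{0\}$ onto $\nu^\perp$ has Jacobian $\nu\cdot(-e)=\rho^{-1}$. This proves the claim about convexity and gives
\[
\det D^2u=(\tan\theta)^{2n}\rho^{-n-2}\det(\nabla^2h+h\sigma).
\]
If $\vartheta$ is the angle between $\nu$ and $-e$, then $\tan\vartheta=|x|\tan\theta$. Hence $u=h/\cos\vartheta$ and $x\cdot D=\sin\vartheta\cos\vartheta\,\p_\vartheta$, so that
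\[
u-x\cdot Du=\cos\vartheta\,h-\sin\vartheta\,\p_\vartheta h.
\]
On the boundary $\vartheta=\theta$ and $\p_\vartheta=\mu$, so the two boundary conditions agree. The claim about evenness is clear.
\end{proof}

Every positive $C^2$ solution of Eq.~\eqref{eq-u} has $D^2u>0$. Indeed, its outer normal derivative is positive, so its minimum is attained in the interior. There $D^2u\geq0$, and $\det D^2u$ vanishes nowhere on $B$. In particular, $Du$ is injective.

The next lemma does not use the equation. Geometrically, up to scaling, $\Omega$ is the flat face of the capillary body, and the function $w$ in the proof is the height above this face.

\begin{lem}\label{lem-image}
Let $u\in C^3(B)$ satisfy $u>0$ and $D^2u>0$ on $B$, and $x\cdot Du=u$ on $\p B$. Then $\Omega\coloneqq Du(B)$ is convex,
\begin{equation}\label{balls}
(\min u)\,B\subset\Omega\subset(\max u)\,B,
\end{equation}
and
\begin{equation}\label{volume}
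\int_Bu\det D^2u\,dx\leq(n+1)\,u(0)\,|\Omega|.
\end{equation}
\end{lem}

\begin{proof}
The function $w\coloneqq u-x\cdot Du$ satisfies
\begin{equation}\label{w}
Dw=-(D^2u)\,x\quad\text{in }B,\qquad w=0\quad\text{on }\p B.
\end{equation}
Thus $w$ decreases along rays from the origin, and $0\leq w\leq u(0)$. The first two assertions follow once we show that
\[
\Omega=\{z\in\RR^n:\ z\cdot y\leq u(y)\text{ for all }y\in\p B\}.
\]
By convexity, $u(y)\geq w(x)+Du(x)\cdot y\geq Du(x)\cdot y$, which is one inclusion. Conversely, let $z$ belong to the right-hand side and let $0<t<1$. The function $y\mapsto u(y)-tz\cdot y$ has outer normal derivative $u(y)-tz\cdot y>0$ on $\p B$. It therefore has an interior minimum, at which $Du=tz$. As $\Omega$ is closed, $z\in\Omega$.

The cofactor matrix $U^{ij}=u^{ij}\det D^2u$ is divergence free, so \eqref{w} gives
\[
\p_j\big(wU^{ij}u_i\big)=(nw-x\cdot Du)\det D^2u=\big((n+1)w-u\big)\det D^2u.
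\]
The integral of the left-hand side is zero. Since $w\leq u(0)$ and $\int_B\det D^2u=|\Omega|$, we obtain \eqref{volume}.
\end{proof}

\section{A priori estimates}\label{sec3}

Fix $\alpha\in(0,1)$. This section is devoted to the following estimate, in which no bound on $\gamma$ is assumed.

\begin{thm}\label{thm-est}
Let $\Lambda^{-1}\leq q\leq\Lambda$ and $\|\log g\|_{C^2(B)}\leq\Lambda$. Let $u\in C^4(B)$ be a positive solution of Eq.~\eqref{eq-u} for some $\gamma>0$, with $\max u=1$. Assume that $q\geq n$ or that $u$ is even. Then
\begin{equation}\label{est}
C^{-1}\leq\gamma\leq C,\qquad u\geq C^{-1},\qquad|Du|\leq1,\qquad C^{-1}I\leq D^2u\leq CI,
\end{equation}
where $C=C(n,\Lambda)$. If also $\|\log g\|_{C^{2,\alpha}(B)}\leq\Lambda$, then $\|u\|_{C^{4,\alpha}(B)}\leq C(n,\alpha,\Lambda)$. If $g$ is smooth, so is $u$.
\end{thm}

In the two lemmas below $u$ is as in Theorem \ref{thm-est}, and $C$ denotes positive constants depending only on $n$ and $\Lambda$.

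\subsection{$C^0$ and $C^1$ estimates}

\begin{lem}\label{lem-C0}
We have $|Du|\leq1$, $m\coloneqq\min u\geq C^{-1}$ and $C^{-1}\leq\gamma\leq C$.
\end{lem}

\begin{proof}
The gradient bound is contained in \eqref{balls}. If $u(x_0)=1$, it follows that $u\geq\frac12$ on the ball $\frac34x_0+\frac14B\subset B$. Therefore
\begin{equation}\label{J}
C^{-1}\leq J(s)\coloneqq\int_Bg\,u^s\,dx\leq C\qquad\text{for }0\leq s\leq\Lambda+1.
\end{equation}
By the equation, $|\Omega|=\gamma J(q)$.

\smallskip
\noindent\textit{Case 1. $u$ is even.} Then $Du(0)=0$, so $u(0)=m$. Inequality \eqref{volume} becomes $J(q+1)\leq(n+1)\,m\,J(q)$, and \eqref{J} gives $m\geq C^{-1}$.

\smallskip
\noindent\textit{Case 2. $q\geq n$.} Since $u$ is convex and $B$ has diameter $2$, we have $u\leq m+2|Du|$ on $B$. Let $r(\omega)\leq1$ be the radial function of $\Omega$. Substituting first $z=Du(x)$ and then $z=t\,r(\omega)\,\omega$, we find
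\begin{align*}
\gamma J(q-n)=\int_B\frac{\det D^2u}{u^n}\,dx
&\geq\int_\Omega\frac{dz}{(m+2|z|)^n}
=\int_{\mathbb{S}^{n-1}}r^n\int_0^1\frac{t^{n-1}\,dt}{(m+2tr)^n}\,d\omega\\
&\geq n|\Omega|\int_m^1\frac{t^{n-1}\,dt}{(3t)^n}
=\frac{n}{3^n}\,\gamma J(q)\log\frac1m.
\end{align*}
Again \eqref{J} gives $m\geq C^{-1}$.

\smallskip
In both cases \eqref{balls} yields $m^n|B|\leq\gamma J(q)\leq|B|$, which bounds $\gamma$ from both sides.
\end{proof}

\subsection{$C^2$ estimate}

\begin{lem}\label{lem-C2}
We have $C^{-1}I\leq D^2u\leq CI$.
\end{lem}

\begin{proof}
Write the equation as
\begin{equation}\label{log}
\log\det D^2u=\phi\coloneqq\log(\gamma g)+q\log u.
\end{equation}
By Lemma \ref{lem-C0}, $|\phi|\leq C$. Since $D^2u>0$, it suffices to bound $\Delta u$ at a point $x_0$ where it is largest.

\smallskip
\noindent\textit{Case 1. $x_0\notin\p B$.} Differentiate \eqref{log} twice and use the concavity of $\log\det$. At $x_0$ this gives
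\[
0\geq u^{ij}(\Delta u)_{ij}\geq\Delta\phi=\Delta\log g+q\,\frac{\Delta u}{u}-q\,\frac{|Du|^2}{u^2}.
\]
As $q\geq\Lambda^{-1}$, Lemma \ref{lem-C0} shows that $\Delta u(x_0)\leq C$.

\smallskip
\noindent\textit{Case 2. $x_0\in\p B$.} Choose an orthonormal basis with $e_n=x_0$ in which $(u_{ij}(x_0))_{i,j<n}$ is diagonal, and put $a_i\coloneqq u_{ii}(x_0)$ for $i\leq n$. Let $i<n$. Differentiating $w(\cos t\,e_n+\sin t\,e_i)=0$ once and twice at $t=0$, we get $w_i=0$ and $w_{ii}=w_n$ at $x_0$. By \eqref{w}, this means that
\[
u_{in}=0,\qquad u_{iin}=a_n-a_i\qquad\text{at }x_0.
\]
In particular $D^2u(x_0)$ is diagonal, and \eqref{log} gives $\phi_n=\sum_{i\leq n}u_{iin}/a_i$. Since $x_0$ is a maximum point,
\[
0\leq\frac{(\Delta u)_n}{a_n}
=\phi_n+\sum_{i<n}\Big(\frac1{a_n}-\frac1{a_i}\Big)u_{iin}
=\phi_n-\sum_{i<n}\Big(\frac{a_i}{a_n}+\frac{a_n}{a_i}-2\Big).
\]
Each term of the last sum is nonnegative, and $\phi_n=(\log g)_n+q\leq C$ by the boundary condition. Hence $C^{-1}\leq a_i/a_n\leq C$ for all $i$, and so $\Delta u(x_0)\leq C(a_1\cdots a_n)^{1/n}\leq C$.
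\end{proof}

To pass to higher derivatives we use, as in \cite{MWW}, two standard facts about uniformly elliptic equations. Let $u\in C^4(B)$ satisfy $\log\det D^2u=\phi$ in $B$ and $x\cdot Du=u$ on $\p B$, and suppose that $D^2u\geq K^{-1}I$ and $\|u\|_{C^2}+\|\phi\|_{C^2}\leq K$.
\begin{itemize}
\item[(a)] There is $\beta=\beta(n,K)\in(0,1)$ such that $\|u\|_{C^{2,\beta}(B)}\leq C(n,K)$. This is the Evans--Krylov estimate for oblique boundary conditions, due to Lieberman--Trudinger \cite[Theorem 1.1]{LT}.
\item[(b)] If moreover $\phi\in C^{k,\alpha}(B)$ with $k\geq1$, then $u\in C^{k+2,\alpha}(B)$, with norm bounded in terms of $n,k,\alpha,K$ and $\|\phi\|_{C^{k,\alpha}}$. Given (a), this is Schauder theory, see \cite[Section 6.7]{GT} and \cite{ADN}.
\end{itemize}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-est}}]
Lemmas \ref{lem-C0} and \ref{lem-C2} give \eqref{est}, and hence a $C^2$ bound for the function $\phi$ in \eqref{log}. The remaining assertions follow from (a) and from (b) with $k=1,2,\dots$ in turn.
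\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec4}

We begin with uniqueness.

\begin{lem}\label{lem-unique}
Let $u,\bar u\in C^2(B)$ be positive solutions of Eq.~\eqref{eq-u} with the same $g$ and $q$, and with constants $\gamma,\bar\gamma$. If $q>n$ and $\gamma=\bar\gamma$, then $u=\bar u$. If $q=n$, then $\gamma=\bar\gamma$ and $u/\bar u$ is constant.
\end{lem}

\begin{proof}
Let $t\coloneqq\max(u/\bar u)$. The function $v\coloneqq t\bar u-u\geq0$ vanishes at some point $x_0$. We have $Dv(x_0)=0$ even if $x_0\in\p B$, because there $x\cdot Dv=v$. By Taylor's formula, the quadratic form $D^2v(x_0)$ is nonnegative on all vectors pointing into $B$, hence on $\RR^n$. Thus $\det D^2u\leq t^n\det D^2\bar u$ at $x_0$, that is,
\[
\gamma\,t^{q-n}\leq\bar\gamma.
\]
If $q>n$ and $\gamma=\bar\gamma$, we get $u\leq\bar u$, and equality follows by symmetry.

If $q=n$, symmetry gives $\gamma=\bar\gamma$, so $t\bar u$ and $u$ solve the same equation. Subtracting, we get $a^{ij}v_{ij}-cv=0$ with continuous coefficients $(a^{ij})>0$ and $c\geq0$ on $B$. Since $v\geq0$, $v(x_0)=0$ and $Dv(x_0)=0$, the strong maximum principle and Hopf's lemma force $v\equiv0$.
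\end{proof}

\begin{prop}\label{prop-large}
Let $q>n$, $\gamma=1$ and $0<g\in C^{2,\alpha}(B)$. Then Eq.~\eqref{eq-u} has a unique positive solution $u\in C^{4,\alpha}(B)$. The norm $\|u\|_{C^2}$ is bounded in terms of $n$, $q$ and a bound for $\|\log g\|_{C^2}$. The norm $\|\log u\|_{C^{4,\alpha}}$ is bounded in terms of $n$, $q$, $\alpha$ and a bound for $\|\log g\|_{C^{2,\alpha}}$.
\end{prop}

\begin{proof}
Uniqueness is Lemma \ref{lem-unique}. If $u$ is a solution and $M=\max u$, then $u/M$ solves Eq.~\eqref{eq-u} with $\gamma=M^{q-n}$. Theorem \ref{thm-est} bounds $M$ from above and below, and the stated estimates follow.

For existence, let $\ell\coloneqq\frac12(1+|x|^2)$. Let $\mathcal I$ be the set of $t\in[0,1]$ for which the problem with $g^t\ell^{-(1-t)q}$ in place of $g$ has a positive solution in $C^{4,\alpha}(B)$. The function $\ell$ is a solution for $t=0$, and $\mathcal I$ is closed by the estimates.

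At a solution $u$, the variations that preserve the boundary condition are the functions $u\eta$ with $x\cdot D\eta=0$ on $\p B$. The derivative of $\log\det D^2u-q\log u$ in the direction $u\eta$ is
\[
L\eta=u\,u^{ij}\eta_{ij}+2u^{ij}u_i\eta_j-(q-n)\eta.
\]
The zeroth order coefficient is negative. By the maximum principle and the linear theory of the Neumann problem \cite[Section 6.7]{GT}, $L$ is an isomorphism from $\{\eta\in C^{4,\alpha}(B):x\cdot D\eta=0\text{ on }\p B\}$ onto $C^{2,\alpha}(B)$. So $\mathcal I$ is open by the implicit function theorem, and $1\in\mathcal I$.
\end{proof}

We recall Schaefer's form of the Leray--Schauder theorem \cite[Theorem 11.3]{GT}. Let $T$ be a continuous map of a Banach space $X$ into itself that takes bounded sets to relatively compact sets. If the set of all $\psi\in X$ with $\psi=sT\psi$ for some $s\in[0,1]$ is bounded, then $T$ has a fixed point.

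\begin{proof}[\textbf{Proof of Theorem \ref{thm-main}}]
Let $q$ and $g$ be as in Lemma \ref{lem-flat}. The norm $\|\log g\|_{C^2}$ is controlled by $n,\theta,p,\min f$ and $\|f\|_{C^2}$. Hence part (1) follows from Proposition \ref{prop-large}, with smoothness given by Theorem \ref{thm-est}. The uniqueness statements in (2) follow from Lemma \ref{lem-unique}. It remains to prove existence for $0<q\leq n$, where $g$ is even if $q<n$.

Let $X$ be $C^{2,\alpha}(B)$ if $q=n$, and its subspace of even functions if $q<n$. For $\psi\in X$, Proposition \ref{prop-large} provides a unique positive solution $v=v[\psi]$ of
\[
\det D^2v=g\exp(\psi)\,v^{n+1}\quad\text{in }B,\qquad x\cdot Dv=v\quad\text{on }\p B.
\]
By uniqueness, $v$ is even when $g$ and $\psi$ are. We may therefore define $T:X\to X$ by
\[
T\psi\coloneqq(q-n-1)\log\frac{v[\psi]}{\max v[\psi]}.
\]
On bounded subsets of $X$ the functions $\log v[\psi]$ are bounded in $C^{4,\alpha}(B)$, so $T$ takes bounded sets to relatively compact sets. If $\psi^{(k)}\to\psi$ in $X$, then the sequence $v[\psi^{(k)}]$ is relatively compact in $C^4(B)$, and each of its limit points is a positive solution for $\psi$, hence equals $v[\psi]$. So $T$ is continuous.

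Suppose that $\psi=sT\psi$ with $s\in[0,1]$. Put $\gamma\coloneqq\max v[\psi]$ and $u\coloneqq v[\psi]/\gamma$. Then $\max u=1$, $\psi=s(q-n-1)\log u$, and
\begin{equation}\label{fixed}
\det D^2u=\gamma\,g\,u^{sq+(1-s)(n+1)}\quad\text{in }B,\qquad x\cdot Du=u\quad\text{on }\p B.
\end{equation}
The exponent lies in $[q,n+1]$. If $q=n$ it is at least $n$, and if $q<n$ the function $u$ is even. In either case Theorem \ref{thm-est} bounds $\|\log u\|_{C^{2,\alpha}}$, and hence $\|\psi\|_X$, by a constant independent of $s$ and $\psi$.

Thus $T$ has a fixed point. By \eqref{fixed} with $s=1$, it yields a positive solution $u$ of Eq.~\eqref{eq-u} for some $\gamma>0$, and $u$ is smooth by Theorem \ref{thm-est}. For $q=n$ this proves (2). For $q<n$, the even function $\gamma^{1/(q-n)}u$ solves Eq.~\eqref{eq-u} with constant $1$, which proves (3).
\end{proof}

\begin{rem}
Evenness entered the estimates only through $Du(0)=0$. The same proof therefore gives part (3) with evenness replaced by invariance under any subgroup of $O(n)$ that fixes no nonzero vector.
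\end{rem}

\end{document}
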